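# A short proof that observation consistency is undecidable, with three events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao, Komenda, Masopust and Ji recently proved that observation consistency (OC) and modified observation consistency (MOC) are undecidable for deterministic finite automata with five events. Their proof rests on the undecidability of universality for rational relations. We give a short proof of both results directly from the halting problem. The observer sees only a number, which we read as the length of a Turing machine's tape, and a single explicit regular language serves for both conditions. The proof uses three events, which is optimal.

## 1. Definitions and result

Let $G$ be a deterministic finite automaton (DFA) over $\Sigma$ with a partial transition function. Its generated language $L=L(G)$ is the prefix-closed set of words that can be read from the initial state.

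Let $\Sigma_o,\Sigma_{\rm hi}\subseteq\Sigma$ be the observable and the high-level events, and put $I=\Sigma_o\cap\Sigma_{\rm hi}$. The projections $P:\Sigma^*\to\Sigma_o^*$, $Q:\Sigma^*\to\Sigma_{\rm hi}^*$ and $P_{\rm hi}:\Sigma_{\rm hi}^*\to I^*$ erase the events outside their target alphabets.

- $L$ is **OC** [1] if, for all $t,t'\in Q(L)$ with $P_{\rm hi}(t)=P_{\rm hi}(t')$, there are $s,s'\in L$ with $Q(s)=t$, $Q(s')=t'$ and $P(s)=P(s')$.
- $L$ is **MOC** [2] if, for all $s\in L$ and $t'\in Q(L)$ with $P_{\rm hi}(Q(s))=P_{\rm hi}(t')$, there is $s'\in L$ with $Q(s')=t'$ and $P(s')=P(s)$.

**Theorem 1.** *Let $\Sigma=\{o,0,1\}$, $\Sigma_o=\{o\}$ and $\Sigma_{\rm hi}=\{0,1\}$. Given a DFA $G$ over $\Sigma$, it is undecidable whether $L(G)$ is MOC, and it is undecidable whether $L(G)$ is OC.*

Events that label no transition affect neither condition. Adding one unused observable event and one unused high-level event therefore gives Theorems 1 and 2 of [4] exactly as stated there, with $|\Sigma|=5$, $|\Sigma_o|=2$ and $|\Sigma_{\rm hi}|=3$.

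## 2. Previous work and what is new

Masopust [3] proved OC undecidable for linear deterministic context-free languages. Komenda and Masopust [2] proved both conditions PSPACE-hard for finite automata and left decidability open.

Miao, Komenda, Masopust and Ji [4] settled the question, and theirs is the only earlier proof I know. It imports the theorem of Fischer and Rosenberg [5] that universality of rational relations is undecidable, which is usually proved through Post's correspondence problem. It then uses two normal forms and the closure properties of rational relations, a lemma that normalizes a relation while preserving universality, and two separate reductions. The reduction for OC makes the observations encode the words that parametrize the relation.

The present proof differs in three ways.

1. **It is self-contained.** It assumes only the undecidability of halting and the elementary closure properties of regular languages. Rational relations and Post's problem do not appear.
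2. **One language gives both results.** We write down a regular language $K$ that settles MOC. The language $oK\cup p^+\cup(op)^+$ then settles OC.
3. **The alphabet is optimal.** Three events suffice, and with two events both problems are decidable.

The whole proof is Section 3. Section 4 is independent of it. It proves the optimality claim and gives a short proof of the other result of [4], PSPACE-completeness for a restricted class of automata.

**Credit for ideas.** Describing incorrect computations by a regular expression that locates one local error is classical; see Meyer and Stockmeyer [6]. Ibarra [7] showed that undecidability for transducers survives with a unary output alphabet, and Lisovik gave another proof (see [8]). Lemma 2 is a variant of that result, proved here from scratch. From [4] I take the use of observation sets, an end marker to handle prefix closure, and a dummy observation to make irrelevant pairs satisfy OC.

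## 3. Proof of Theorem 1

Let $\mathbb N=\{0,1,2,\dots\}$. For a language $J$ and a word $x$ not containing $o$, put

$$N_J(x)=\{\,n\in\mathbb N : \text{some word of } J \text{ is obtained by inserting } n \text{ letters } o \text{ into } x\,\}.$$

We call the nonempty sets $N_J(x)$ the **count sets** of $J$.

For the alphabets of Theorem 1 we have $I=\emptyset$, so the premise about $P_{\rm hi}$ in both definitions always holds. Moreover, $P(s)$ records just the number of letters $o$ in $s$, and $t\in Q(L)$ means $N_L(t)\neq\emptyset$. The definitions thus read:

> $L$ is MOC if and only if all its count sets are equal.
>
> $L$ is OC if and only if every two of its count sets intersect.

### 3.1 From a Turing machine to a regular language

Let $M$ be a deterministic Turing machine started at the left end of a blank, one-way infinite tape. Each instruction writes a symbol, sets the state, and moves the head left or right. As usual, we assume that the head never moves off the left end. It is undecidable whether $M$ halts.

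**Lemma 2.** *From $M$ one can construct a regular language $K$ such that every count set of $K$ is cofinite, and $M$ halts if and only if some count set of $K$ differs from $\mathbb N$.*

*Proof.* The idea is to let $N_K(x)$ be the set of tape lengths for which $x$ is an incorrect record of a halting computation.

*Computations.* Let $\Gamma$ consist of the tape symbols, the pairs (state, tape symbol), and a wall $\#$. A pair marks the position of the head. Write $\square$ for the blank, $\triangleright$ for the pair (initial state, $\square$), and $H$ for the set of pairs on which $M$ halts.

The next content of a cell is a function $f(abc)$ of its content $b$ and the contents $a,c$ of its left and right neighbours:

- if $b$ is a pair outside $H$, then $f(abc)$ is the symbol that $M$ writes;
- if $b$ is a tape symbol and exactly one neighbour sends the head onto it, in state $q$, then $f(abc)=(q,b)$;
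- otherwise $f(abc)=b$.

Thus walls never change, a halted head stays forever, and a head that moves onto a wall disappears.

For $n\in\mathbb N$, run $M$ on $n+1$ cells between two walls. That is, put $C_0=\triangleright\square^n$, and obtain $C_{k+1}$ by applying $f$ at each inner position of $\#C_k\#$. Record this run as the infinite word

$$z_n=\#\,\#\,C_0\,\#\,C_1\,\#\,C_2\cdots .$$

The words $C_k$ follow the true computation until the head leaves the $n+1$ cells, and contain no pair afterwards. Call the words of $T=\#\#\triangleright\Gamma^*H$ *tests*. A halting computation uses finitely many cells, so

$$M \text{ halts}\iff\text{some test is a prefix of some } z_n. \tag{1}$$

*Errors.* The word $z_n$ begins with the $n+3$ letters $\#\#\triangleright\square^n$. Each later letter is determined by the $n+3$ letters before it. Indeed, every row $\#C_k$ has length $n+2$, so in a factor $abc\,u\,d$ with $|u|=n$, the letter $d$ lies exactly one row after $b$, and hence $d=f(abc)$.

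By looking at the first wrong letter, we see that a test $x$ fails to be a prefix of $z_n$ if and only if

1. $x$ begins with $\#\#\triangleright\square^k d$ for some $k<n$ and some letter $d\ne\square$; or
2. $x$ has a factor $abc\,u\,d$ with $a,b,c,d\in\Gamma$, $|u|=n$ and $d\neq f(abc)$.

These two conditions say precisely that $n\in N_{E_1}(x)$ and $n\in N_{E_2}(x)$, respectively, where

$$
\begin{aligned}
E_1&=\#\#\triangleright\; o^+\,(o\,\square)^*\,(\Gamma\setminus\{\square\})\,\Gamma^*,\\
E_2&=\bigcup_{a,b,c\in\Gamma}\Gamma^*\,abc\,(o\,\Gamma)^*\,(\Gamma\setminus\{f(abc)\})\,\Gamma^* .
\end{aligned}
$$

Let $K$ be the regular language of those words of $E_1\cup E_2$ that become tests when $o$ is erased. Then $N_K(x)$ is empty unless $x$ is a test, and for a test $x$,

$$N_K(x)=\{\,n : x \text{ is not a prefix of } z_n\,\}. \tag{2}$$

A test ends in a nonblank letter, so it satisfies condition 1 for all $n\ge|x|$. The sets (2) are therefore cofinite. By (1), one of them differs from $\mathbb N$ if and only if $M$ halts. ∎

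### 3.2 From a regular language to a DFA with three events

**Lemma 3.** *From any regular language $J$ one can construct a DFA $G_J$ over $\{o,0,1\}$ such that the count sets of $L(G_J)$ are exactly $\mathbb N$ and the count sets of $J$.*

*Proof.* Let $J\subseteq(A\cup\{o\})^*$, where $A=\{a_1,\dots,a_m\}$ and $o\notin A$. Define an injective morphism $\varphi$ by $\varphi(o)=o$ and $\varphi(a_i)=0^i1$. Put

$$L=\{\text{prefixes of words in }\varphi((A\cup\{o\})^*)\}\ \cup\ \varphi(J)\,1 .$$

This language is regular. It is prefix-closed, because every proper prefix of a word in the second part lies in the first part. Deleting the rejecting states of a DFA that accepts $L$ therefore gives a DFA $G_J$ that generates $L$.

Erasing $o$ from a word of the first part gives a prefix $t$ of a word in $\varphi(A^*)$. For each such $t$, all the words $o^nt$ lie in $L$, so $N_L(t)=\mathbb N$.

Erasing $o$ from a word of the second part gives a word $\varphi(x)1$ with $x\in A^*$. Its last $1$ does not immediately follow a $0$, so it cannot arise from the first part. Hence $N_L(\varphi(x)1)=N_J(x)$. ∎

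### 3.3 Conclusion of the proof

Given $M$, take $K$ from Lemma 2.

**MOC.** The count sets of $L(G_K)$ are $\mathbb N$ and the count sets of $K$. By Lemma 2, they are all equal if and only if $M$ does not halt. So $L(G_K)$ is MOC if and only if $M$ does not halt.

**OC.** Take a new letter $p$ and put

$$J=oK\ \cup\ p^+\ \cup\ (op)^+ .$$

The count sets of $L(G_J)$ are:

- $\mathbb N$;
- the sets $S+1=\{n+1:n\in S\}$, where $S$ is a count set of $K$;
- the sets $N_J(p^{n+1})=\{0,n+1\}$, for $n\in\mathbb N$.

The set $\mathbb N$ meets all the others. Two sets of the second kind meet because they are cofinite. Two sets of the third kind share $0$. Finally, $S+1$ meets $\{0,n+1\}$ if and only if $n\in S$.

So $L(G_J)$ is OC if and only if every count set of $K$ equals $\mathbb N$, that is, if and only if $M$ does not halt. This proves Theorem 1. ∎

## 4. Two complements

### 4.1 Three events are necessary

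**Proposition 4.** *If $|\Sigma|\le2$, then OC and MOC are decidable.*

*Proof.* MOC implies OC: apply it to any $s\in L$ with $Q(s)=t$.

If $\Sigma_o\subseteq\Sigma_{\rm hi}$, then MOC holds with any $s'\in L$ such that $Q(s')=t'$, because $P=P_{\rm hi}Q$. If $\Sigma_{\rm hi}\subseteq\Sigma_o$, then MOC holds with $s'=s$, because $P_{\rm hi}$ is the identity.

In the remaining case, $\Sigma=\{o,h\}$, $\Sigma_o=\{o\}$ and $\Sigma_{\rm hi}=\{h\}$. By Parikh's theorem [9], the set of letter-count vectors of a regular language is effectively semilinear. So the relation $n\in N_L(h^m)$ is effectively definable in Presburger arithmetic, the first-order theory of $(\mathbb N,+)$. The statements "all count sets are equal" and "every two count sets intersect" are then sentences of that theory, which is decidable (see [10]). ∎

### 4.2 The decidable class

Following [4], call $L$ *$I$-bounded* if there is a bound on the number of consecutive events outside $I$ in its words. The next result is Theorems 3 and 4 of [4], where hardness is proved with bound 3. We treat both conditions with one algorithm and one reduction.

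**Theorem 5.** *For DFAs with $I$-bounded languages, OC and MOC are PSPACE-complete. Hardness holds already with bound 2.*

*Proof. Membership.* Let $G$ have $m$ states. Cut each word into *pieces* just before every event of $I$, allowing the first piece to be empty. Pieces of words of $L$ have length at most $m$, since a factor of $m$ consecutive events outside $I$ could be pumped. Both $P$ and $Q$ keep the events of $I$. Hence two words have the same $P$-image if and only if they have equally many pieces and corresponding pieces have the same $P$-image. The same holds for $Q$.

OC says that all $r,r'\in L$ with the same projection to $I$ have a *witness*: a pair $s,s'\in L$ with

$$Q(s)=Q(r),\qquad Q(s')=Q(r'),\qquad P(s)=P(s').$$

MOC says the same, with the extra requirement $s=r$ on witnesses. All these equalities can be checked piece by piece.

To find a violation, guess $r$ and $r'$ one pair of pieces at a time. Store only the two states they reach and the set $W$ of state pairs reached by witnesses for the prefixes guessed so far. Initially, $W$ contains just the pair of initial states. The new $W$ is computed from the old $W$ and the two new pieces by running through all pairs of pieces of length at most $m$. Report a violation if $W$ becomes empty.

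This nondeterministic procedure uses polynomial space. By Savitch's theorem [11], nondeterministic polynomial space equals PSPACE, and PSPACE is closed under complement.

*Hardness.* Let $A_1,\dots,A_k$, $k\ge1$, be complete DFAs accepting $U_1,\dots,U_k\subseteq\Delta^*$, and put $U=\bigcup_iU_i$. Deciding whether $U=\Delta^*$ is PSPACE-complete; this is Kozen's intersection problem [12] after complementation.

Add new events $e,o,h,\tau_1,\dots,\tau_k$, and set $\Sigma_o=\Delta\cup\{e,o\}$ and $\Sigma_{\rm hi}=\Delta\cup\{e,h\}$. Let $L$ be the prefix closure of

$$\{\varepsilon,oh\}\,\Delta^*e\ \cup\ \bigcup_{i=1}^k\{o,h\}\,\tau_i\,(\Delta^*\cup U_i\,e).$$

It is generated by a DFA consisting of a copy of each $A_i$ and a constant number of further states. Each word of $L$ has at most two events outside $I=\Delta\cup\{e\}$.

For $s\in L$, the pair $(P(s),Q(s))$ has the form $(\alpha w,\beta w)$ with $\alpha\in\{\varepsilon,o\}$, $\beta\in\{\varepsilon,h\}$ and $w\in\Delta^*\cup\Delta^*e$. For each such $w$, all four choices of $(\alpha,\beta)$ occur, unless $w=ve$ with $v\notin U$. In that case exactly $(\varepsilon,\varepsilon)$ and $(o,h)$ occur.

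If $U=\Delta^*$, then $L$ is therefore MOC, and hence OC. If some $v\in\Delta^*$ lies outside $U$, then the high-level words $ve$ and $hve$ have the same $P_{\rm hi}$-image, but their only observations are $ve$ and $ove$, respectively. Then $L$ is not OC, and hence not MOC. ∎
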